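\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\mac[1]{^{\langle #1\rangle}}
\DeclareMathOperator\Ap{Ap}

\begin{document}

\title{Wilf's conjecture in multiplicity at most 45}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wilf's conjecture for all numerical semigroups of multiplicity $m\le45$. The earlier bounds $m\le18$ and $m\le19$ were obtained by enumerating the faces of the Kunz cone. Our proof needs no computer. It combines two lower bounds for the Wilf number, both read off from a monomial model of the Ap\'ery set, with Macaulay's theorem and a packing inequality in $\ZZ/(m)$.
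\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is an additive submonoid $S\subset\ZZ_{\ge0}$ that omits only finitely many non-negative integers. We attach the following numbers to $S$:
\begin{itemize}
\item the \emph{multiplicity} $m$, its least positive element;
\item the \emph{embedding dimension} $e$, the size of its minimal generating set;
\item the \emph{conductor} $c$, the least integer from which on every integer lies in $S$; and
\item the number $n=|S\cap[0,c)|$.
\end{itemize}
In 1978, Wilf \cite{wilf} asked whether the \emph{Wilf number} $W=en-c$ can be negative.

\begin{conj}[Wilf]\label{conj:wilf}
Every numerical semigroup satisfies $c\le en$.
\end{conj}

Bruns, Garc\'ia-S\'anchez, O'Neill and Wilburne \cite{bgow} reduced the conjecture in each fixed multiplicity to a computation on the faces of the Kunz cone, and carried it out for $m\le18$. Already for $m=18$ the cone has more than $28$ billion faces. We replace the list of faces by a few counts of monomials, which can be handled by hand. The contributions of this paper are the following.

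\begin{itemize}
\item We prove Conjecture~\ref{conj:wilf} for every numerical semigroup with $m\le45$ (Theorem~\ref{t:main}), and deduce it whenever $m-e\le30$ (Corollary~\ref{c:codim}).
\item We give two lower bounds for $W$, valid in every multiplicity, in terms of a set of monomials representing the Ap\'ery set (Section~\ref{sec:staircase}).
\item We show that this set cannot contain nearly all cubics or quartics in a few variables unless $m$ is large (Section~\ref{sec:packing}). This removes the configurations on which both bounds fail.
\end{itemize}

To our knowledge, the best previous range was $m\le19$, due to Kliem and Stump \cite{ks}, who used a faster face enumeration. Svoray \cite{svoray} has recently proved the case $e=4$, and has shown that there are at most finitely many counterexamples. His bound on their size is far too large to check, and it does not settle any new small multiplicity. We rely on his preprint only for the case $e=4$. For $e\ge5$ the sole outside ingredient is Macaulay's theorem. We do not prove Conjecture~\ref{conj:wilf} in full.

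\section{Known cases and Macaulay's theorem}

Call $S$ \emph{Wilf} if $W\ge0$. Among the known cases are $c\le3m$ \cite{eliahou-mac} and genus at most $100$ \cite{def}; see \cite{survey} for a survey. We use those listed below, the last one only in Corollary~\ref{c:codim}.

\begin{thm}\label{t:known}
A numerical semigroup is Wilf if $e\le3$ \cite{fgh}, if $e=4$ \cite[Theorem~A(3)]{svoray}, or if $3e\ge m$ \cite{eliahou-graph}.
\end{thm}

Macaulay's theorem was first applied to Wilf's conjecture by Eliahou \cite{eliahou-mac}. Given $p,j\ge1$, write $p=\binom{c_j}{j}+\dots+\binom{c_i}{i}$ with $c_j>\dots>c_i\ge i\ge1$, and put
\[
p\mac j=\binom{c_j+1}{j+1}+\dots+\binom{c_i+1}{i+1},\qquad 0\mac j=0.
\]
This function increases with $p$. We have $p\mac1=\binom{p+1}2$ and
\begin{equation}\label{eq:small}
p\mac j=p\ \text{ for } p\le j,\qquad p\mac j=p+1\ \text{ for } j<p\le2j.
\end{equation}
The other values we need are in Table~\ref{tb:mac}. If $Y$ is a set of monomials of degree $k$, let $\partial Y$ be the set of their divisors of degree $k-1$.

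\begin{table}[h]
\small
\begin{tabular}{c|ccccccccccccccc}
$p$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
$p\mac2$&1&2&4&5&7&10&11&13&16&20&21&23&26&30&35\\
$p\mac3$&1&2&3&5&6&7&9&10&12&15&16&17&19&20&22\\
$p\mac4$&1&2&3&4&6&7&8&9&11&12&13&15&16&18&21
\end{tabular}
\medskip
\caption{Macaulay's bound.}\label{tb:mac}
\end{table}

\begin{thm}[Macaulay \cite{macaulay}]\label{t:mac}
If $Y$ is a finite set of monomials of degree $k\ge2$, then $|Y|\le|\partial Y|\mac{k-1}$.
\end{thm}

\begin{lemma}\label{l:split}
Let $k\ge3$, and suppose the variable $X_j$ divides exactly $t_j$ elements of $Y$ and $s_j$ elements of $\partial Y$. Then $t_j\le s_j\mac{k-2}$ and $|Y|-t_j\le(|\partial Y|-s_j)\mac{k-1}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:mac} to $Y'=\{y/X_j: y\in Y,\ X_j\mid y\}$, noting that $X_j\,\partial Y'\subset\partial Y$, and then to the elements of $Y$ not divisible by $X_j$.
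\end{proof}

\section{The Ap\'ery staircase and its boundary}\label{sec:staircase}

Let $m<a_1<\dots<a_d$ be the minimal generators of $S\ne\ZZ_{\ge0}$, so that $d=e-1$. The \emph{Ap\'ery set} $\Ap(S;m)$ consists of the least element of $S$ in each class modulo $m$. The \emph{weight} of a monomial $y=X_1^{y_1}\cdots X_d^{y_d}$ is $w(y)=\sum_j y_ja_j$. The following construction is due to Zhai \cite{zhai}.

\begin{defn}
For each element of $\Ap(S;m)$, take the lexicographically smallest monomial having that weight. The set $D$ of these $m$ monomials is the \emph{Ap\'ery staircase} of $S$.
\end{defn}

The weights in $D$ are distinct modulo $m$, and $1,X_1,\dots,X_d\in D$. Moreover $D$ is closed under taking divisors. Indeed, if $y$ divides $z\in D$, then $w(y)\in\Ap(S;m)$, and a smaller monomial $y'$ of the same weight would make $zy'/y$ smaller than $z$.

For $y\in D$ put
\[
\delta(y)=\Big\lceil\frac{c-w(y)}m\Big\rceil,\qquad v(y)=\delta(y)-\frac{c-w(y)}m .
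\]
Then $\delta(y)\ge0$ counts the elements of $S\cap[0,c)$ congruent to $w(y)$, so $n=\sum_D\delta$. The function $v$ takes each of the values $0,\frac1m,\dots,\frac{m-1}m$ once. Since $a_j>m$, we have $\delta(y)\ge\delta(yX_j)+1$ whenever $yX_j\in D$.

We say that $y\in D$ is \emph{blocked in direction $j$} if $yX_j\notin D$, and \emph{maximal} if it is blocked in every direction. As in \cite{svoray}, set
\[
b(y)=\sum_{j:\ yX_j\notin D}(y_j+1),\qquad B=\sum_{y\in D}b(y)\delta(y).
\]
Thus $b(y)=\deg y+d$ if $y$ is maximal. Otherwise $b(y)\le\deg y+d-1$ and $\delta(y)\ge1$.

The next lemma goes back to \cite{zhai}; in this form it is essentially \cite[Lemma~2.6]{svoray}.

\begin{lemma}\label{l:identity}
For every real function $F$ on $D$,
\begin{equation}\label{eq:lines}
\sum_{y\in D}b(y)F(y)=d\sum_{y\in D}F(y)+\sum_{y\in D}\ \sum_{j:\,y_j>0}y_j\big(F(y)-F(y/X_j)\big).
\end{equation}
Consequently $\sum_Db=dm$ and
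\begin{equation}\label{eq:W}
W=B+\sum_{y\in D}(e-b(y))\,v(y).
\end{equation}
\end{lemma}

\begin{proof}
For each $j$, partition $D$ into maximal chains $y,yX_j,\dots,yX_j^\ell$. If $F_0,\dots,F_\ell$ are the values of $F$ on such a chain, then $(\ell+1)F_\ell=\sum_iF_i+\sum_{i\ge1}i(F_i-F_{i-1})$. Summing over all chains and all $j$ gives \eqref{eq:lines}. The choices $F=1$ and $F=w$ give $\sum b=dm$ and $\sum bw=e\sum w$. Substituting $\delta=v+(c-w)/m$ into $en-B=\sum(e-b)\delta$ now gives $en-B=c+\sum(e-b)v$.
\end{proof}

\begin{example}
For $S=\langle6,9,20\rangle$ we have $c=44$ and $D=\{1,X_1,X_2,X_1X_2,X_2^2,X_1X_2^2\}$. In this order, $\delta=(8,6,4,3,1,0)$, $b=(0,2,0,2,3,5)$ and $6v=(4,1,0,3,2,5)$. So $n=22$, and \eqref{eq:W} reads $22=21+1$.
\end{example}

Let $D_k$ be the set of monomials of degree $k$ in $D$. Put $h_k=|D_k|$ and $p_k=|\partial D_k|$. The elements of $\partial D_k$ are the non-maximal elements of $D_{k-1}$, so $p_k\le h_{k-1}$. Each $y\in\partial D_k$ has $\sum_j(y_j+1)=k-1+d$, and the unblocked directions account for a total of $kh_k$. Hence
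\[
b_k:=\sum_{y\in\partial D_k}b(y)=(k-1+d)p_k-kh_k,\qquad\text{and}\qquad B\ge\sum_kb_k.
\]
Finally, let $N_t=|\{y\in D: b(y)\ge t\}|$ for $t\ge1$, so that $\sum_tN_t=dm$.

\begin{prop}\label{p:bounds}
The following hold:
\begin{enumerate}[\rm(a)]
\item $\displaystyle W\ge\sum_{k\ge3}\big((k-1+d)p_k-(2k-2)h_k\big)$;
\item $\displaystyle W\ge B-\frac{(d-1)m+1}2+\frac1{2m}\sum_{t\ge1}N_t^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. The function $y\mapsto\{v(y)+v(1)\}$ takes the same values as $v$. So \eqref{eq:W} and \eqref{eq:lines} with $F=v$ give $W=B+\sum_DE$, where
\[
E(y)=\sum_{j:\,y_j>0}y_j\,v(y/X_j)-(\deg y-2)\,v(y)-\{v(y)+v(1)\}.
\]
Since $v(y)\equiv v(1)+w(y)/m\pmod1$, each $E(y)$ is an integer. If $\deg y\le1$, then $E(y)=\lfloor v(y)+v(1)\rfloor\ge0$. If $\deg y\ge2$, then $E(y)>-(\deg y-1)$, so $E(y)\ge-(\deg y-2)$. Thus $W\ge\sum_{k\ge3}(b_k-(k-2)h_k)$, which is (a).

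For (b), any $N$ distinct values of $v$ sum to at most $N-N(N+1)/(2m)$. Therefore
\[
\sum_Dbv=\sum_{t\ge1}\ \sum_{b(y)\ge t}v(y)\le dm-\frac d2-\frac1{2m}\sum_tN_t^2 .
\]
Insert this and $\sum_Dv=(m-1)/2$ into \eqref{eq:W}.
\end{proof}

\section{A packing inequality}\label{sec:packing}

Proposition~\ref{p:bounds} is weakest when $D$ contains almost every monomial of some degree in a subset of the variables. We show that this forces $m$ to be large. The idea of counting differences is familiar from upper bounds for $B_h$ sets (see \cite{obryant}), and the residues $w(y)-a_i$ are also used in \cite[Lemma~2.7]{svoray}.

\begin{defn}
Fix $I\subset\{1,\dots,d\}$. Let $y\in D$ involve only variables indexed by $I$, and put $z(y)=|\{i\in I:y_i=0\}|$. The \emph{score} of $y$ with respect to $I$ is
\begin{itemize}
\item $1+z(y)$, if $y$ is blocked in no direction of $I$;
\item $1$, if $y$ is blocked in exactly one direction $i\in I$, and $y_i=0$; and
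\item $0$ otherwise.
\end{itemize}
\end{defn}

\begin{lemma}\label{l:packing}
For each $I$, the scores sum to at most $m$.
\end{lemma}

\begin{proof}
Put $X_0=1$, $a_0=0$ and $y_0=0$. The score of $y$ is the number of $i\in I\cup\{0\}$ such that $y_i=0$ and $yX_j\in D$ for all $j\in(I\cup\{0\})\setminus\{i\}$. Assign to each such pair $(y,i)$ the class of $w(y)-a_i$ modulo $m$.

Suppose $(y,i)$ and $(y',j)$ receive the same class. If $i=j$, then $y=y'$. If $i\ne j$, we may assume $i\ne0$. Then $yX_j$ and $y'X_i$ lie in $D$ and have congruent weights, so they are equal. This contradicts $y_i=0$. Hence the assignment is injective.
\end{proof}

Blocking $y$ in one more direction $j$ lowers its score by at most $1+z(y)$, and by at most $z(y)$ if $y_j=0$. This bounds the loss caused by one missing monomial, summed over its divisors of the next lower degree.
\begin{itemize}
\item If $|I|=4$, the loss is at most $4$, $6$, $4$, $6$, $6$ for the shapes $X^2$, $XY$, $X^3$, $X^2Y$, $XYZ$, respectively.
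\item If $|I|=3$, the loss is at most $3$, $4$, $4$, $3$ for the shapes $X^4$, $X^3Y$, $X^2Y^2$, $X^2YZ$, respectively.
\end{itemize}

\begin{cor}\label{c:packing}
The following hold:
\begin{enumerate}[\rm(a)]
\item if $D$ contains all $10$ cubics in three variables, then $m\ge28$;
\item if $D$ contains at least $14$ quartics in three variables, then $m\ge46$;
\item if $D$ contains all quadrics and all but $N$ cubics in four variables, then $m\ge55-6N$.
\end{enumerate}
In particular, $m\ge49$ if $D$ contains at least $19$ cubics in four variables.
\end{cor}

\begin{proof}
If nothing is blocked, the monomials of degrees $0,1,2,3$ in three variables have total scores $4,9,15,22$. Those of degrees $0,1,2$ in four variables have total scores $5,16,34$. Apply Lemma~\ref{l:packing}, subtracting at most $4$ for a missing quartic in (b) and at most $6$ for each missing cubic in (c). In (b) and in the last assertion, all monomials of lower degree in these variables lie in $D$, because $D$ is closed under taking divisors.
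\end{proof}

\section{Verifying Wilf's conjecture for multiplicity at most 45}

Until Theorem~\ref{t:main}, we assume $d\ge4$ and $m\le45$. Let $H=\sum_{k\ge4}h_k$, so that $m=1+d+h_2+h_3+H$. By \eqref{eq:small}, the inequality $h_k>p_k$ forces $p_k\ge k$.

\begin{lemma}\label{l:growth}
We have $h_4\le\frac32p_4$ and $h_5\le\frac{11}9p_5$. If $d\ge6$, then $h_3\le2p_3$. For $k\ge6$, either $h_k\le p_k$, or $k\in\{6,7\}$ and $h_k=p_k+1$.
\end{lemma}

\begin{proof}
We use Table~\ref{tb:mac}. If $h_4>\frac32p_4$, then $p_4\ge16$ and $h_4\ge25$, so $m\ge46$. If $h_5>\frac{11}9p_5$, then $(h_2,\dots,h_5)\ge(6,9,12,15)$ entrywise, so $m\ge47$. If $d\ge6$ and $h_3>2p_3$, then $p_3\ge14$ and $h_3\ge29$, so $m\ge50$.

Let $k\ge6$ and use \eqref{eq:small}. If $h_k\ge p_k+2$, then $h_j\ge2j+1$ for $2\le j\le k$, so $m\ge50$. If $h_k=p_k+1$, then $h_j\ge j+1$ for $2\le j\le k$, so $m\ge47$ when $k\ge8$.
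\end{proof}

\subsection*{Separating the degrees}
Put
\[
\gamma=\frac d{d+3},\qquad\kappa=\frac{2d-3}{2d+6},\qquad\eta=d-1-\gamma-\kappa,
\]
and $f(t)=t-\gamma\max(t-d-3,0)$. Let $b_k^*=b_k$ for $k\le5$ and $b_k^*=f(b_k)$ for $k\ge6$. For $k\ge4$ define
\[
\tau_k=b_k^*-\gamma\big((k-3)h_k-(k-4)p_k\big)-\kappa h_k ,
\]
and set
\[
U=\sum_{k\ge4}\tau_k+\frac{(d+4)N_{d+4}^2}{2(d+3)m},\qquad B_1=\sum_{i=1}^db(X_i)\delta(X_i).
\]

\begin{prop}\label{p:main}
We have $W\ge b_3+U+B_1-\kappa(m-H)-\frac12$.
\end{prop}

\begin{proof}
Let $R=\sum_{t>d+3}N_t=\sum_D\max(b-d-3,0)$. By the Cauchy--Schwarz inequality, $\sum_tN_t^2\ge(dm-R)^2/(d+3)+N_{d+4}^2$. Since $R\ge N_{d+4}$, Proposition~\ref{p:bounds}(b) gives
\[
W\ge B-\gamma R-\kappa m-\frac12+\frac{(d+4)N_{d+4}^2}{2(d+3)m}.
\]

We estimate $B-\gamma R$ one monomial at a time. The variables contribute $B_1$. A non-maximal $y$ of degree at least $2$ contributes at least $f(b(y))$, which equals $b(y)$ if $\deg y\le4$. As $f$ is concave with $f(0)=0$, it is subadditive, so $\partial D_k$ contributes at least $b_k^*$ for each $k\ge3$. A maximal $y$ of degree at least $2$ contributes at least $-\gamma\max(\deg y-3,0)$. There are $h_k-p_{k+1}$ maximal monomials of degree $k$, and
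\[
\sum_{k\ge4}(k-3)(h_k-p_{k+1})=\sum_{k\ge4}\big((k-3)h_k-(k-4)p_k\big).
\]
Adding these contributions proves the claim.
\end{proof}

Let $\mu=\binom{d+1}2-h_2$ be the number of quadrics outside $D$, and put
\[
\Delta=\kappa\Big(\binom{d+2}2+h_3\Big)-b_3-\frac12 .
\]
Proposition~\ref{p:main} says that $W+1\ge U+B_1+\kappa\mu-\Delta$. Since $W$ is an integer,
\begin{equation}\label{eq:crit}
U+B_1+\kappa\mu>\Delta\quad\Longrightarrow\quad S\text{ is Wilf}.
\end{equation}
We also note that $\sum_ib(X_i)=2\mu$. If $h_3>\binom{d+1}3$, then every variable divides a cubic in $D$ and so has $\delta\ge2$. Hence
\begin{equation}\label{eq:B1}
h_3>\binom{d+1}3\quad\Longrightarrow\quad B_1\ge4\mu .
\end{equation}

\begin{lemma}\label{l:tau}
Let $k\ge4$ and $h_k>0$. If $h_k\le p_k$ or $d\ge6$, then $\tau_k\ge\eta$. If $k\ge5$, then $\tau_k>0$.
\end{lemma}

\begin{proof}
Write $h=h_k$ and $p=p_k$, and note that $(1-\gamma)(d-1)-\gamma=2\kappa$. Suppose $h\le p$. Then $b_k\ge(d-1)p$ and $(k-3)h-(k-4)p\le p$. The function $f$ has slope at least $1-\gamma$, and $f(d-1)=d-1$. Hence
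\[
\tau_k\ge f((d-1)p)-(\gamma+\kappa)p\ge\eta+\kappa(p-1)\ge\eta>0 .
\]

Now suppose $h>p$, so that $p\ge k$, and apply Lemma~\ref{l:growth}. If $k=4$ and $d\ge6$, then
\[
\tau_4\ge p\big(d-3-\tfrac32(\gamma+\kappa)\big)\ge4(d-3)-6(\gamma+\kappa)\ge\eta,
\]
because $3d-11\ge5(\gamma+\kappa)$.

If $k=5$, then
\[
\tau_5=(d+4+\gamma)p-(5+2\gamma+\kappa)h\ge p\Big(d-\frac{19+13\gamma+11\kappa}9\Big).
\]
For $d=4$ the right side is $79p/126$. For $d\ge5$ it exceeds $p(d-\frac{43}9)>0$, and for $d\ge6$ this is at least $d-1\ge\eta$.

If $k\ge6$, then $k\le7$, $h=p+1$ and $b_k=(d-1)p-k\ge d+3$. Therefore $\tau_k=\kappa(p-1)+d+3\gamma-k$. This is positive, since $\kappa\ge\frac5{14}$, $\gamma\ge\frac47$ and $p\ge k$. For $d\ge6$ we have $\kappa\ge\frac12$ and $\gamma\ge\frac23$, so $\tau_k-\eta=\kappa p+4\gamma+1-k\ge0$.
\end{proof}

\subsection*{The three ranges of embedding dimension}

\begin{prop}\label{p:e7}
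If $e\ge7$ and $m\le45$, then $S$ is Wilf.
\end{prop}

\begin{proof}
Suppose first that $h_7=0$. Proposition~\ref{p:bounds}(a) gives
\[
W\ge(8p_3-4h_3)+(9p_4-6h_4)+(10p_5-8h_5)+(11p_6-10h_6).
\]
By Lemma~\ref{l:growth} all four terms are non-negative, unless $h_6=p_6+1$. In that case $p_6\ge6$ and the last term is at least $-4$. Moreover $h_4\ge5$, and $h_4\le14$ since otherwise $m\ge7+6+10+15+6+7$. Table~\ref{tb:mac} then shows that the second term is at least $6$. So $W\ge0$.

Suppose now that $h_7>0$. Then $H\ge4$, and $U\ge4\eta$ by Lemma~\ref{l:tau}. Also $b_3\ge d-1$. This is clear if $h_3\le p_3$, and otherwise $b_3\ge(d-4)p_3\ge3(d-4)$. By Proposition~\ref{p:main},
\[
W\ge d-1+4\eta-41\kappa-\frac12=5(d-1)-\frac{98d-135}{2d+6}-\frac12 .
\]
The right side equals $-\frac23$ at $d=6$ and increases with $d$. Hence $W\ge0$.
\end{proof}

In the next two proofs we abbreviate $(p,h)=(p_3,h_3)$. If $h=0$, then $S$ is Wilf by Proposition~\ref{p:bounds}(a), so we assume $h>0$.

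\begin{prop}\label{p:e6}
If $e=6$ and $m\le45$, then $S$ is Wilf.
\end{prop}

\begin{proof}
Here $\kappa=\frac7{16}$, and
\[
16\Delta=139+55h-112p,\qquad16\eta=47,\qquad16\tau_4=128p_4-81h_4 .
\]
If $h_4>p_4$, then $16\tau_4\ge\frac{13}2p_4\ge26$. With Lemma~\ref{l:tau}, this shows that $U\ge0$, and that $16U\ge26$ when $H\ge1$.

\emph{Step 1: if $9\le p\le12$, then $h\le2p-2$.}
For $p=9$ this is Table~\ref{tb:mac}. Let $10\le p\le12$ and suppose $h\ge2p-1$. Apply Lemma~\ref{l:split} to $D_3$, choosing $j$ so that $s=s_j$ is minimal.

If $s\ge4$, then the $15-p$ quadrics outside $\partial D_3$ are pairwise coprime. Each divides five cubics, and no cubic is divisible by two of them. So $h\le35-5(15-p)<2p-1$, a contradiction.

If $p-9\le s\le3$, then $h\le\binom{s+1}2+(p-s)\mac2$. This is at most $17$, $19$, $22$ for $p=10$, $11$, $12$, again a contradiction.

Hence $s\le p-10$, and at least $2p-1-\binom{p-9}2\ge19$ cubics of $D$ avoid $X_j$. This contradicts Corollary~\ref{c:packing}.

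\emph{Step 2: large $p$.}
If $p\ge14$, then $h\le25$ because $m\le45$, so $\Delta<0$ and \eqref{eq:crit} applies. If $p=13$ and $h=25$ or $26$, then $16\Delta=58$ or $113$, respectively. Here $m\le45$ forces $\mu\ge h-24$, and \eqref{eq:B1} gives $16(B_1+\kappa\mu)\ge71\mu$. So \eqref{eq:crit} applies again.

We may therefore assume that either $p\le8$, or $9\le p\le13$ and $h\le2p-2$. In the second case $16\Delta\le29-2p\le11$.

\emph{Step 3: $H\ge1$.}
For $2\le p\le8$, Table~\ref{tb:mac} gives $16\Delta\le25$. So \eqref{eq:crit} applies whenever $p\ge2$. If $p=1$, then $16\Delta=82$ and $h_k\le1$ for all $k\ge3$. When $H\ge2$ we have $16U\ge94$, and \eqref{eq:crit} applies. When $H=1$, Proposition~\ref{p:bounds}(a) gives $W\ge3+2$.

\emph{Step 4: $H=0$.}
If $p\le8$, Proposition~\ref{p:bounds}(a) and Table~\ref{tb:mac} give $W\ge7p-4h\ge0$. If $p\ge9$ and $h\le2p-3$, then $\Delta<0$.

There remains $h=2p-2$, where $b_3=p+6$ and $m\le2p+19$. Now $N_8=h$ and $N_t=0$ for $t>8$, so $\sum_tN_t^2\ge h^2+(5m-h)^2/7$. Proposition~\ref{p:bounds}(b) yields
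\[
14(W+1)\ge14b_3+7-10h-3m+\frac{8h^2}m .
\]
The right side decreases with $m$, and at $m=2p+19$ it equals $2(2p-23)^2/(2p+19)>0$. Hence $W\ge0$.
\end{proof}

\begin{prop}\label{p:e5}
If $e=5$ and $m\le45$, then $S$ is Wilf.
\end{prop}

\begin{proof}
Here $\kappa=\frac5{14}$ and $14\eta=29$, and
\[
14\Delta=68+47h-84p,\qquad14\tau_4=98p_4-69h_4,\qquad14\tau_5=120p_5-91h_5 .
\]

\emph{Step 1: if $p_4=10$, then $h_4\le13$.}
Suppose $h_4\ge14$, and apply Lemma~\ref{l:split} to $D_4$. For $1\le s\le5$ we have $s\mac2+(10-s)\mac3\le13$. So each $s_j$ is $0$ or at least $6$, and in the latter case $t_j\ge14-4\mac3=9$.

Suppose all four $s_j$ are at least $6$. Then the supports of the ten cubics in $\partial D_4$ have total size at least $24$. So $\partial D_4$ consists of the four squarefree cubics and six cubics of the form $X_j^2X_i$. Two of these six have the same $j$. Both are blocked in direction $j$, because $X_j^3\notin\partial D_4$. This gives $t_j\le8$, a contradiction.

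Hence some $s_j$ is $0$, and $D_4$ involves only three variables. This contradicts Corollary~\ref{c:packing}(b).

\emph{Step 2: bounds for $U$.}
We claim that $U\ge0$ and
\begin{equation}\label{eq:U}
14U>\begin{cases}
17&\text{if } H\ge1,\\
34&\text{if } H\ge2\text{ and } h_4\le15,\\
74&\text{if } H\ge7\text{ and } h_4\le15.
\end{cases}
\end{equation}
Recall that $\tau_k\ge0$ for $k\ge5$. By Lemma~\ref{l:growth}, $14\tau_5\ge\frac{79}9p_5$. Together with Lemma~\ref{l:tau}, this gives $14\tau_5\ge29$ whenever $h_5>0$.

If $h_4\le4$, then $h_k\le p_k$ for all $k\ge4$. So $14\tau_4\ge29h_4$, and each further non-empty degree adds at least $29$ to $14U$. As $h_k\le h_4$ for $k\ge4$, the claim follows. If $h_4=5$, then $14\tau_4\ge47$, and $H\ge7$ forces $h_5>0$ and $14U\ge76$.

Let $h_4\ge6$. We have $h_4\le19$, since otherwise $m\ge5+9+14+20$. Each maximal quartic has $b=8$, so $N_8\ge h_4-p_5\ge0$ and
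\[
\frac{8N_8^2}m\ge\frac{8h_4^2}{45}-\frac{16h_4}{45}\,p_5\ge\frac{8h_4^2}{45}-14\tau_5 .
\]
Therefore $14U\ge\Phi(p_4,h_4)$, where $\Phi(x,y)=98x-69y+\frac8{45}y^2$. In our range $\Phi$ increases with $x$ and decreases with $y$. By Table~\ref{tb:mac} and Step~1, it suffices to evaluate $\Phi$ at the following points. The first seven cover $6\le h_4\le15$, and the last three cover $16\le h_4\le19$.
\[
\begin{array}{c|ccccccc|ccc}
x&5&6&7&8&9&10&11&11&12&13\\
y&6&7&9&10&12&13&15&16&17&19\\ \hline
\lfloor\Phi\rfloor&82&113&79&111&79&113&83&19&54&27
\end{array}
\]
This proves the claim.

\emph{Step 3: the cubics.}
By \eqref{eq:crit} we may assume $\Delta\ge0$. We have $p\le10$, and $h\le18$ by Corollary~\ref{c:packing}. Table~\ref{tb:mac} leaves the following possibilities.
\[
\begin{array}{c|cccccccc}
p&1&3&6&8&9&9&10&10\\
h&1&4&10&13&15&16&17&18\\ \hline
14\Delta&31&4&34&7&17&64&27&74
\end{array}
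\]
Note that $m=15-\mu+h+H$. If $h\ge11$ and $\mu\ge1$, then \eqref{eq:B1} gives
\begin{equation}\label{eq:61}
14(B_1+\kappa\mu)\ge61 .
\end{equation}
Scores below are taken with $I=\{1,2,3,4\}$. The monomials of degree at most $1$ have total score $21$ if $\mu=0$, and at least $15$ if $\mu=1$.

\smallskip
\emph{$(p,h)=(1,1)$ or $(3,4)$.}
If $H\le1$, Proposition~\ref{p:bounds}(a) gives $W\ge2$. If $H\ge2$, then $h_4\le5$, and \eqref{eq:U} gives $U>\Delta$.

\smallskip
\emph{$(p,h)=(6,10)$.}
Apply Lemma~\ref{l:split} to $D_3$. If some $s_j$ is $1$ or $2$, then $h\le8$. If every $s_j$ is at least $3$, then $\partial D_3$ consists of the squarefree quadrics and $h\le4$. So $D_3$ consists of all cubics in three variables, and $m\ge28$ by Corollary~\ref{c:packing}(a). Thus $H\ge3$. Since $h_4\le10\mac3=15$, \eqref{eq:U} gives $U>\Delta$.

\smallskip
\emph{$(p,h)=(8,13)$.}
By \eqref{eq:61} we may assume $\mu=0$. The two quadrics outside $\partial D_3$ divide four cubics each, and only seven cubics are missing from $D$. So these two quadrics share a variable, and $D_3$ consists of all cubics divisible by neither. After renumbering, they are $X_3X_4$ and one of $X_4^2$, $X_2X_4$. Then $X_1^2$ has score $4$, and the other five quadrics in $X_1,X_2,X_3$ have score at least $1$. Lemma~\ref{l:packing} gives $m\ge30$. So $H\ge2$, and \eqref{eq:U} gives $U>\Delta$.

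\smallskip
\emph{$p=9$.}
Here $\mu\le1$. After renumbering, the quadric outside $\partial D_3$ is $X_4^2$ or $X_3X_4$. Suppose $D_3$ consists of all $16$ cubics that it does not divide. In the first case, the six quadrics in $X_1,X_2,X_3$ have total score $21$. In the second, $X_1^2,X_2^2,X_1X_2$ have total score $11$, and the other six elements of $\partial D_3$ have score $1$ each. So the quadrics score at least $17$ if $h=16$. One more missing cubic costs at most $6$, so they score at least $11$ if $h=15$.
\begin{itemize}
\item If $h=15$, we may assume $\mu=0$ by \eqref{eq:61}. Then $m\ge32$, so $H\ge2$ and $14U>17$.
\item If $h=16$ and $\mu=1$, then $m\ge32$, so $H\ge2$. Thus $14(U+B_1+\kappa\mu)>17+61>64$.
\item If $h=16$ and $\mu=0$, then $m\ge38$, so $7\le H\le14$ and $14U>74$.
\end{itemize}

\smallskip
\emph{$p=10$.}
Here $\mu=0$, and Corollary~\ref{c:packing}(c) applies. If $h=17$, then $m\ge37$, so $5\le H\le13$ and $14U>34$. If $h=18$, then $m\ge43$, so $10\le H\le12$ and $14U>74$.

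\smallskip
In every case not settled by Proposition~\ref{p:bounds}(a), the criterion \eqref{eq:crit} applies.
\end{proof}

\begin{thm}\label{t:main}
Every numerical semigroup of multiplicity $m\le45$ is Wilf.
\end{thm}

\begin{proof}
Use Theorem~\ref{t:known} for $e\le4$, and Propositions~\ref{p:e7}, \ref{p:e6} and~\ref{p:e5} for $e\ge5$.
\end{proof}

The argument that gives $m-e\le12$ in \cite{bgow}, which originates in \cite{survey}, now gives the following.

\begin{cor}\label{c:codim}
Every numerical semigroup with $m-e\le30$ is Wilf.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} we may assume $m\ge46$. Then $3e\ge3m-90\ge m$, and Theorem~\ref{t:known} applies.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} shows that the regions tested by the algorithm of \cite{bgow} contain no Kunz coordinates of numerical semigroups when $m\le45$. We make no claim about their rational points.

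The bound $45$ is a limit of our argument. At $m=46$, Corollary~\ref{c:packing}(b) no longer excludes $14$ quartics in three variables. For $e=6$, the case $(p_3,h_3,\mu)=(13,25,0)$ also appears, and our estimates do not cover it.
\end{remark}

Proposition~\ref{p:bounds} and Lemma~\ref{l:packing} hold in every multiplicity, which suggests the following problem.

\begin{prob}
Combine Proposition~\ref{p:bounds} with packing inequalities in all degrees to prove Wilf's conjecture in embedding dimension five.
\end{prob}

\begin{thebibliography}{99}

\bibitem{bgow}
W.~Bruns, P.~Garc\'ia-S\'anchez, C.~O'Neill and D.~Wilburne, \emph{Wilf's conjecture in fixed multiplicity}, Internat. J. Algebra Comput. \textbf{30} (2020), 861--882.

\bibitem{survey}
M.~Delgado, \emph{Conjecture of Wilf: a survey}, in: Numerical Semigroups, Springer INdAM Ser. 40, Springer, 2020, 39--62.

\bibitem{def}
M.~Delgado, S.~Eliahou and J.~Fromentin, \emph{A verification of Wilf's conjecture up to genus 100}, J. Algebra \textbf{664} (2025), 150--163.

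\bibitem{eliahou-mac}
S.~Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. \textbf{20} (2018), 2105--2129.

\bibitem{eliahou-graph}
S.~Eliahou, \emph{A graph-theoretic approach to Wilf's conjecture}, Electron. J. Combin. \textbf{27} (2020), no.~2, P2.15.

\bibitem{fgh}
R.~Fr\"oberg, C.~Gottlieb and R.~H\"aggkvist, \emph{On numerical semigroups}, Semigroup Forum \textbf{35} (1987), 63--83.

\bibitem{ks}
J.~Kliem and C.~Stump, \emph{A new face iterator for polyhedra and for more general finite locally branched lattices}, Discrete Comput. Geom. \textbf{67} (2022), 1147--1173.

\bibitem{macaulay}
F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. \textbf{26} (1927), 531--555.

\bibitem{obryant}
K.~O'Bryant, \emph{A complete annotated bibliography of work related to Sidon sequences}, Electron. J. Combin., Dynamic Survey 11 (2004).

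\bibitem{svoray}
Y.~Svoray, \emph{A proof of Wilf's conjecture and its equality case for (almost) every numerical semigroup}, preprint, arXiv:2612.15621.

\bibitem{wilf}
H.~S.~Wilf, \emph{A circle-of-lights algorithm for the ``money-changing problem''}, Amer. Math. Monthly \textbf{85} (1978), 562--565.

\bibitem{zhai}
A.~Zhai, \emph{An asymptotic result concerning a question of Wilf}, preprint, arXiv:1111.2779.

\end{thebibliography}

\end{document}
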